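# The size of Markov, Gröbner and Graver bases of three-way tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $3\le l\le m\le n$ and $t=\min(l,n/m)$. We prove that for $l\times m\times n$ tables with fixed line sums, the largest degree in a minimal Markov basis, in any reduced Gröbner basis, and in the Graver basis is $(\Theta(t))^{lm/2}$. The Markov, Gröbner and Graver complexities of $K_{l,m}$ are all $(\Theta(l))^{lm/2}$. The exponential growth rate of the Graver complexity of $K_{3,m}$ lies between $2.635$ and $26/9$; the previous bounds were $2$ and $6$. Every non-decomposable hierarchical model with $n$ levels per variable has Markov degree $2^{\Omega(n^2)}$.

## 1. Introduction

A *line* of a box $[n_1]\times\dots\times[n_d]$ is obtained by fixing all coordinates but one. A *move* is an integer array $u=u^+-u^-$ with all line sums zero. Its *degree* is $\|u^+\|_1$. A *fibre* is the set of nonnegative integer arrays with given line sums, and a *Markov basis* is a set of moves that connects every fibre.

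Write $v\sqsubseteq u$ if $v^+\le u^+$ and $v^-\le u^-$. The *Graver basis* consists of the $\sqsubseteq$-minimal nonzero moves. Every reduced Gröbner basis of the associated toric ideal is a Markov basis and lies in the Graver basis [DS, St]. A nonzero move $u$ is *indispensable* if $\{u^+,u^-\}$ is a fibre. It then belongs, up to sign, to every Markov basis, and it stays indispensable when the box is enlarged.

For $l\times m\times n$ tables, let $D_M(l,m,n)$ be the least $D$ such that the moves of degree at most $D$ form a Markov basis. Let $D_G(l,m,n)$ be the largest degree in the Graver basis.

The *type* of a move is its number of nonzero $l\times m$ slices. The *Markov complexity* $\mu(l,m)$ is the least $r$ such that the moves of type at most $r$ form a Markov basis for every $n$. The *Graver complexity* $g(l,m)$ is the largest type of a Graver element, over all $n$. The corresponding Gröbner quantities lie between the Markov and the Graver ones.

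### Previous results

Santos and Sturmfels [SS] proved that $g(l,m)$ is finite and that $g(3,3)=9$. Hemmecke and Nairn [HN] proved that the Gröbner complexity equals $g(l,m)$, and conjectured $g(3,4)=27$. This was confirmed by Finhold, Hemmecke and Kahle (see [FH]).

Berstein and Onn [BO] proved
$$\Omega(2^m)\le g(3,m)\le O(m^46^m),$$
and called narrowing this gap "a challenging and important problem". Finhold and Hemmecke [FH] improved the constant factor in the lower bound. For $4\le l\le m$, Kudo and Takemura [KT] proved
$$g(l,m)=\Omega\big((l-2)!\,(l-1)^{m-l}\big).$$
Lower bounds for $\mu$ are discussed in [BO, KOT]. All lower bounds for $\mu$ and $g$ that I know have logarithm $O(m\log l)$, while Hadamard's inequality gives only $\log g=O(lm\log l)$.

De Loera and Onn [DO] proved that Markov bases of three-way tables are arbitrarily complicated, so $D_M(3,m,n)$ is unbounded. To my knowledge its order of growth was not known. See [ADP] for a recent survey.

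### New results

In Theorems 1 and 2, $c$ and $C$ are positive absolute constants.

**Theorem 1.** Let $3\le l\le m\le n$ and $t=\min(l,n/m)$. Then
$$\max\{2^{clm},(ct)^{lm/2}\}\le D_M(l,m,n)\le D_G(l,m,n)\le (Ct)^{lm/2}.$$

Thus the logarithm of the degree is $\Theta(lm\log 2t)$ for every format and every term order. For $n\times n\times n$ tables the degree is $2^{\Theta(n^2)}$.

**Theorem 2.** For $3\le l\le m$,
$$\max\{2^{clm},(cl)^{lm/2}\}\le \mu(l,m)\le g(l,m)\le (Cl)^{lm/2}.$$

**Theorem 3.** Let $\vartheta=\exp\big(\tfrac{9\sqrt3}{4\pi}L(2,\chi_{-3})\big)=2.6358\ldots$. Then
$$(\vartheta-o(1))^m\le g(3,m)\le 4m^4(26/9)^m .$$

The values $3,9,27$ for $m=2,3,4$ suggest the formula $g(3,m)=3^{m-1}$. I recall it being proposed by Onn, though I cannot give a reference. By Theorem 3 it fails for every $m\ge800$.

A simplicial complex $\Gamma$ on a set of variables, with every singleton a face, defines a *hierarchical model*: one fixes the margins indexed by the faces. The model is *decomposable* if $\Gamma$ is the clique complex of a chordal graph. In that case the moves of degree 2 form a Markov basis [Do].

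**Theorem 4.** Fix $\Gamma$, give every variable $n$ levels, and let $n\to\infty$.

1. If $\Gamma$ is not decomposable, its Markov degree is $2^{\Omega(n^2)}$.
2. If $\Gamma$ is a graph containing a cycle, its Markov and Graver degrees are $2^{\Theta(n^2)}$.
3. If $\Gamma$ prescribes all $d$-way margins of a $k$-way table, where $k>d\ge2$, they are $2^{\Theta(n^d)}$.

Section 7 also answers an open question of [HN].

The main work lies in the lower bounds of Theorems 1 and 2. We find a linear relation with huge coefficients among cycles of $K_{l,m}$ that are all optimal for a single transportation cost. The common cost makes the resulting move indispensable. The cycles come from Young diagrams.

Throughout, $\mathbf e_i$ is a unit vector and $v_2$ is the 2-adic valuation.

## 2. The upper bounds in Theorems 1 and 2

A *cycle* in a box is a nonzero move with entries $0,\pm1$ such that every move supported in its support is a multiple of it. In $[l]\times[m]$ these are the cycles of $K_{l,m}$ with alternating signs. A *circuit* of an integer matrix is a nonzero kernel vector with minimal support and coprime integer entries. Circuits belong to the Graver basis. We use three standard facts.

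- **(F1)** The entries of a circuit are bounded in absolute value by the largest minor of the matrix (Cramer's rule).
- **(F2)** If a matrix has $K$ columns, each Graver element has 1-norm at most $K$ times the largest 1-norm of a circuit. Indeed, it is a sign-compatible combination of at most $K$ circuits, and minimality forces the coefficients to be at most 1 [St, Ch. 4].
- **(F3)** Let $G$ be the matrix whose columns are all the cycles of $[l]\times[m]$. Then $g(l,m)$ is the largest 1-norm of a Graver element of $G$ [SS].

The matrix $G$ has at most $3^{lm}$ columns, each of Euclidean length at most $\sqrt{2l}$, and its rank is less than $lm$. Hadamard's inequality gives
$$g(l,m)\le 3^{lm}\,lm\,(2l)^{lm/2}.$$
This is the upper bound in Theorem 2.

Write each slice of a Graver move as a sign-compatible sum of cycles. No nonempty proper subfamily of all these cycles sums to zero, so their multiplicities form a Graver element of $G$. Hence $D_G\le l\,g(l,m)$. This gives the upper bound in Theorem 1 when $n\ge lm$.

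Now let $n\le lm$, and let $u$ be a circuit of the three-way line-sum matrix. Suppose the support graph of slice $k$ has $E_k$ edges and a cycle space of dimension $d_k$. Let $B_k$ be a matrix whose columns are its fundamental cycles with respect to a spanning forest. This matrix is totally unimodular.

The kernel of $B=[B_1|\cdots|B_n]$ is one-dimensional, and the coordinates of $u$ form a circuit of $B$. In particular $\sum d_k\le lm$. The support graph of slice $k$ has no vertex of degree one, so it has at most $l+E_k/2$ non-isolated vertices. Therefore $E_k\le 2d_k+2l$, and $\sum E_k\le4ln$.

Consider an $r\times r$ minor of $B$ that uses $r_k$ columns of $B_k$. Its square is at most the Gram determinant of the chosen columns. By Fischer's inequality and the Cauchy–Binet formula, this is at most
$$\prod_k\binom{E_k}{r_k}\le\binom{4ln}{r}\le\binom{4ln}{lm}\le (4en/m)^{lm}.$$
So $\|u\|_1\le 2l\cdot lm\cdot(4en/m)^{lm/2}$ by (F1). Applying (F2) with $K=lmn\le(lm)^2$ finishes the proof. ∎

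## 3. Constructing indispensable moves

In this section the slices are arrays on a box of any dimension $d\ge2$.

### Exposed sets

A *potential* is a real linear combination of indicator arrays of lines. The potentials are exactly the arrays orthogonal to all moves. A *basic cycle* is an array $\bigotimes_{i=1}^d(\mathbf e_{r_i}-\mathbf e_{r_i'})$ with $r_i\ne r_i'$.

Let $\alpha$ be a real array, called a *cost*. A set $E$ of cells is *$\alpha$-exposed* if, for some potential $\pi$, the array $\alpha+\pi$ is nonnegative and has zero set exactly $E$. A cycle is exposed if its support is.

- **(E1)** It suffices that $\alpha+\pi$ vanish on $E$ and be positive on every other cell all of whose $d$ lines meet $E$. Indeed, one can then add a large multiple of each line that misses $E$. The cells to be checked lie in the product of the coordinate projections of $E$. So exposure can be checked in any sub-box containing $E$.
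- **(E2)** If a cycle $C$ is exposed, then $\alpha\cdot C=0$. For a basic cycle the converse holds, because $\alpha$ is then a potential on the $2\times\dots\times2$ sub-box supporting $C$.

A relation $\sum c_\nu C_\nu=0$ is *primitive* if the $c_\nu$ are coprime positive integers and it is the only linear relation among the $C_\nu$ up to scale. The next lemma adapts the face argument of [HN]. They allow a different cost in each slice and obtain Gröbner basis elements. One common cost gives indispensability.

**Lemma 5.** Let $\sum c_\nu C_\nu=0$ be a primitive relation among cycles. Let $u$ have slices $u^k=\sum_\nu b_{k\nu}C_\nu$, where $b_{k\nu}\in\mathbb Z_{\ge0}$ and $\sum_kb_{k\nu}=c_\nu$. Assume that:

- no line meets two cycles occurring in the same slice;
- for a single cost $\alpha$, the support of every slice is $\alpha$-exposed.

Then $u$ is an indispensable move.

*Proof.* Let $\pi_k$ expose the support of $u^k$. The function $w\mapsto\sum_k(\alpha+\pi_k)\cdot w^k$ depends only on the line sums of the $(d+1)$-way array $w$, and it vanishes at $u^-$. So every $w$ in the fibre of $u^-$ is supported in the support of $u$.

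The cycles in a slice share no lines. Hence $w^k-(u^k)^-=\sum_\nu s_{k\nu}C_\nu$ with integers $s_{k\nu}$, where only cycles of that slice occur. Nonnegativity of $w$ gives $0\le s_{k\nu}\le b_{k\nu}$. The totals $\sum_ks_{k\nu}\in[0,c_\nu]$ form an integer relation among the $C_\nu$. By primitivity they are all $0$ or all $c_\nu$. So $w=u^-$ or $w=u^+$. ∎

### Amplifiers

An *amplifier* in a box $A$ consists of a cost $\alpha$, a set $\mathcal N$ of exposed cycles, two exposed basic cycles $Z,Z'$, and a nonzero rational number $\rho$, such that
$$Z\notin\operatorname{span}\mathcal N,\qquad Z'-\rho Z\in\operatorname{span}\mathcal N .$$
Its *strength* is $\sigma=|v_2(\rho)|$.

**Proposition 6.** Suppose $A=\prod_{i=1}^d[a_i]$ has an amplifier of strength $\sigma$. Let $p_1,\dots,p_d\ge1$, and put $P=\prod p_i$ and $B=\prod[a_ip_i]$.

1. For some $n$, the box $B\times[n]$ has an indispensable move with at least $2^{\sigma P}$ nonzero slices.
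2. For every $n\ge 2\cdot3^d|A|\sum p_i$, it has an indispensable move of degree at least $2^{\sigma P}$.

*Proof.* **Step 1: connecting copies in series.** Divide $B$ into blocks of shape $A$, indexed by $I\in\prod[p_i]$. Number the blocks $1,\dots,P$ along a Hamiltonian path of this grid. Put a copy $(\mathcal N_j,Z_j,Z_j')$ of the amplifier, with its cost, in block $j$. Call the resulting cost on $B$ again $\alpha$.

We may permute the indices of each successive copy in each direction. So we can arrange that
$$Z_j'=R\otimes(\mathbf e_a-\mathbf e_{a'}),\qquad Z_{j+1}=R\otimes(\mathbf e_b-\mathbf e_{b'}),$$
where the displayed last factor is in the direction in which blocks $j$ and $j+1$ are adjacent. Define two basic cycles, called *links*:
$$L_j=R\otimes(\mathbf e_b-\mathbf e_a),\qquad L_j'=R\otimes(\mathbf e_{b'}-\mathbf e_{a'}).$$
They satisfy $L_j-L_j'=Z_{j+1}-Z_j'$.

For $j=1,\dots,P-1$ in turn, choose a line in that direction which meets $L_j$. Add a constant to $\alpha$ on the part of this line inside block $j+1$, so that $\alpha\cdot L_j=0$. This adds a potential of the block, so the cycles inside it stay exposed. Since $\alpha\cdot Z_{j+1}=\alpha\cdot Z_j'=0$, we also get $\alpha\cdot L_j'=0$. By (E2), all links are now exposed.

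Let $V$ be the span of all the $\mathcal N_j$ and all the links. Then $Z_P'-\rho^PZ_1\in V$.

We claim $Z_1\notin V$. Choose an array $\xi$ on $A$ that is orthogonal to $\mathcal N$ and has $\xi\cdot Z=1$. Put the copy of $\rho^{j-1}\xi$ in block $j$. The resulting array has inner product $\rho^j$ with both $Z_j'$ and $Z_{j+1}$. Adjust it along lines exactly as we adjusted $\alpha$. It becomes orthogonal to $V$ and still has inner product 1 with $Z_1$. This proves the claim.

Choose a basis of $V$ from its generating cycles, and adjoin $Z_1$ and $Z_P'$. These cycles satisfy a unique relation up to scale, in which the coefficients of $Z_1$ and $Z_P'$ have ratio $-\rho^P$. Clear denominators, discard zero terms and change signs of cycles. We obtain a primitive relation $\sum c_\nu C_\nu=0$ among exposed cycles, with some $c_\nu$ divisible by $2^{\sigma P}$.

Now use $c_\nu$ slices equal to $C_\nu$, for each $\nu$. Lemma 5 gives part 1.

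**Step 2: packing into few slices.** Each $C_\nu$ lies in one block $I$, or is a link between blocks $I$ and $I+\mathbf e_i$. Call $I$ its *anchor*, and write $|I|=\sum I_i$.

Every proper subfamily of the $C_\nu$ is independent, so at most $|A|$ of them lie inside one block. Together with at most four links, each block anchors at most $2|A|$ cycles. Give the cycles with a common anchor distinct labels in $[2|A|]$.

Put $c_\nu C_\nu$ in the slice indexed by its label, by $|I|$, and by $I\bmod 3\in(\mathbb Z/3)^d$. This uses at most $2\cdot3^d|A|\sum p_i$ slices.

Fix a slice, with $|I|=s$. Its cycles lie in the *band* formed by the blocks $J$ with $|J|\in\{s,s+1\}$. Suppose a line through a band block $J$ meets a cycle of the slice with anchor $I$. Then $J$ is of the form $I$, $I+\mathbf e_i$ or $I+\mathbf e_i-\mathbf e_{i'}$, so $J-I\in\{-1,0,1\}^d$. The anchors in the slice are distinct and congruent modulo 3. Hence:

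$(*)$ The lines through a given band cell meet at most one cycle of the slice in total.

In particular, no line meets two cycles of the slice.

For each cycle in the slice, take a potential exposing it, and keep only the terms whose lines meet that cycle. Let $\pi$ be the sum of these potentials. By $(*)$, the array $\alpha+\pi$ satisfies the conditions of (E1) at all band cells.

Let $\psi_s$ take the value $(|J|-s)(|J|-s-1)$ on block $J$. It is zero on the band and positive elsewhere. So for large $M$, the support of the slice is exposed for the cost $\alpha+M\psi_s$.

Finally, $\psi_s-|J|^2$ is a sum of functions of single coordinates, hence a potential. So for large $M$, all slices are exposed for the single cost $\alpha+M|J|^2$. Lemma 5 gives part 2. ∎

## 4. Two amplifiers

### A small amplifier

In a box with three rows, put
$$X_j=(\mathbf e_1-\mathbf e_2)\otimes\mathbf e_j,\qquad Y_j=(\mathbf e_2-\mathbf e_3)\otimes\mathbf e_j,\qquad W_j=(\mathbf e_3-\mathbf e_1)\otimes\mathbf e_j. \tag{1}$$

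**Lemma 7.** The box $[3]\times[7]\times[2]^{d-2}$ has an amplifier of strength 1.

*Proof.* Let $d=2$, and name the columns $x_0,x_1,x_2,y_0,y_1,w_0,w_1$. Let $\alpha$ be 0 on the supports of the seven arrays $X_{x_i},Y_{y_j},W_{w_k}$, and 1 elsewhere. Let $\mathcal N$ consist of the four hexagons
$$H_{jk}=X_{x_{j+k}}+Y_{y_j}+W_{w_k}\qquad(j,k\in\{0,1\}).$$
Put $Z=X_{x_1}-X_{x_0}$ and $Z'=X_{x_2}-X_{x_0}$. All six cycles are exposed, by (E1) with $\pi=0$. Also
$$Z'-2Z=H_{11}-H_{10}-H_{01}+H_{00}.$$
The linear functional $X_{x_i}\mapsto i$, $Y_{y_j}\mapsto-j$, $W_{w_k}\mapsto-k$ vanishes on $\mathcal N$ but not on $Z$.

For $d>2$, tensor every cycle with $(\mathbf e_1-\mathbf e_2)^{\otimes(d-2)}$, and let the cost ignore the new coordinates. ∎

### Rigid vectors

Let $\mathcal F$ be a family of subsets of a finite set. A nonzero rational vector $x$ on that set is *$\mathcal F$-rigid* if the equations
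$$\sum_{i\in F}x_i'=0\qquad\text{for all }F\in\mathcal F\text{ with }\sum_{i\in F}x_i=0$$
force $x'$ to be a multiple of $x$.

The next lemma is a 2-adic variant of constructions of Håstad [Hå] and Alon and Vũ [AV], which also chain parity functions along an ordering of subsets.

**Lemma 8.** For $N\ge11$ there is $x\in\mathbb Q^N$ that is rigid for the family of all subsets, has total sum zero, and has nonzero coordinates $x_p,x_q$ with $p\ne q$ and
$$v_2(x_p/x_q)\ge\tfrac12N\log_2N-O(N).$$

*Proof.* Put $n=N-3$. Identify each of $0,\dots,n-1$ with the set of positions of its binary ones. For a vector $(x_U)_{U<n}$, put $y_S=\sum_{U\supseteq S}x_U$. This is an invertible change of coordinates.

Impose $y_S=0$ for $|S|\le2$. Let $S_1=7<S_2<\dots<S_J$ be the remaining indices. Consecutive sets $S_{j-1},S_j$ intersect: either they have the same leading digit, or they are $2^k-1$ and $2^k+3$.

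For $j\ge2$ choose $r\in S_{j-1}\cap S_j$. Impose $\sum_Uf_j(U)x_U=0$, where
$$f_j(U)=\big[r\notin U\text{ and }|U\cap S_j|\text{ is odd}\big]+\big[S_{j-1}\subseteq U\big].$$
The two events are disjoint, so this is a subset-sum equation. The first bracket equals
$$\big(1-[r\in U]\big)\sum_{\emptyset\ne T\subseteq S_j\setminus\{r\}}(-2)^{|T|-1}[T\subseteq U].$$
In its expansion, each term $[T\subseteq U]$ with $|T|\ge3$ has an even coefficient, and $T=S_j$ has coefficient $\pm2^{|S_j|-2}$. So the equation reads
$$\pm2^{|S_j|-2}y_{S_j}=y_{S_{j-1}}+2\cdot(\text{an integer combination of }y_{S_1},\dots,y_{S_{j-1}}).$$
The solution is unique once we set $y_{S_1}=1$. By induction the valuations strictly decrease, with
$$v_2(y_{S_j})=v_2(y_{S_{j-1}})-(|S_j|-2).$$

Add coordinates $x_p=-y_{S_1}$ and $x_q=-y_{S_J}$, and a last coordinate that makes the total sum zero. Each is determined by a subset-sum equation, so $x$ is rigid. Moreover,
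$$v_2(x_p/x_q)=\sum_{j\ge2}(|S_j|-2)\ge\sum_{S<n}|S|-2n-1 .$$
Binary digit $k$ equals one in at least $(n-2^k)/2$ of the numbers below $n$. Summing over $2^k\le n$ gives $\sum_{S<n}|S|\ge\frac12n\log_2n-n$. ∎

A *Young diagram* is a subset of $[a]\times[b]$ that is closed under decreasing either coordinate. Let $\Delta_s$ be the antidiagonal $\{i+j=s\}$ and let $T_s=\{i+j\le s\}$. The union of $T_{s-1}$ with any subset of $\Delta_s$ is a Young diagram.

**Lemma 9.** For $a,b\ge11$ there is a vector $x$ on $[a]\times[b]$ that is rigid for the family of Young diagrams, sums to zero on every $T_s$, and has nonzero coordinates $x_p,x_q$ with
$$v_2(x_p/x_q)\ge\tfrac12ab\log_2\min(a,b)-O(ab).$$

*Proof.* Call $\Delta_s$ *long* if it has at least 11 elements. The long antidiagonals are consecutive. Set $x=0$ on the others.

On each long $\Delta_s$, place a multiple of the vector of Lemma 8, with its two special coordinates at $p_s$ and $q_s$. Choose the positions successively so that $p_{s+1}$ is not adjacent to $q_s$. Choose the multiples so that $x_{p_{s+1}}=x_{q_s}\ne0$.

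Let $x'$ sum to zero on every Young diagram on which $x$ does. Then $x'$ sums to zero on every $T_s$, and hence on every subset of $\Delta_s$ on which $x$ does. So $x'$ vanishes on the short antidiagonals, and equals $\theta_sx$ on each long one for some scalar $\theta_s$. The Young diagram $(T_s\setminus\{q_s\})\cup\{p_{s+1}\}$ forces $\theta_s=\theta_{s+1}$. Thus $x$ is rigid.

Let $p$ be the first $p_s$ and $q$ the last $q_s$. The valuations add up, and convexity of $N\log N$ gives
$$v_2(x_p/x_q)\ge\sum_s\tfrac12|\Delta_s|\log_2|\Delta_s|-O(ab)\ge\tfrac12ab\log_2\frac{ab}{a+b}-O(ab).$$
Since $ab/(a+b)\ge\min(a,b)/2$, the lemma follows. ∎

### A large amplifier

**Proposition 10.** For all sufficiently large $k$ and all $a_1,a_2\in[k,2k]$, the box $[a_1]\times[a_2]$ has an amplifier of strength at least $\frac12a_1a_2\log_2k-O(k^2)$.

*Proof.* **The box and the cost.** Put $h=\lceil\log_2(4k^2)\rceil$ and $w=4(h+1)+2$. Let the list $\omega_1,\dots,\omega_w$ consist of $\omega_1=\omega_2=0$ followed by two copies of each of $\pm2^0,\dots,\pm2^h$. Put $a=a_1-1-2w$ and $b=a_2-w$.

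Name the rows $0,\dots,a$ and $r_1,r_1',\dots,r_w,r_w'$. Name the columns $0,\dots,b$ and $u_1,\dots,u_{w-1}$. Set $u_0=b$ and $u_w=0$. Define $\alpha$ as follows:

- $\alpha(i,j)=ij$ for $0\le i\le a$ and $0\le j\le b$;
- on the four cells $\{r_\nu,r_\nu'\}\times\{u_{\nu-1},u_\nu\}$ it is zero, except that $\alpha(r_\nu',u_\nu)=\omega_\nu$;
- on all other cells it is a sufficiently large number $M$.

**The cycles.** Let $\lambda\subseteq[a]\times[b]$ be a Young diagram with column heights $\lambda_1\ge\dots\ge\lambda_b\ge0$. Let $S\subseteq[w]$. Write $r_\nu^S=r_\nu'$ if $\nu\in S$, and $r_\nu^S=r_\nu$ otherwise. Put
$$C(\lambda,S)=\sum_{j=1}^b\mathbf e_{\lambda_j}\otimes(\mathbf e_j-\mathbf e_{j-1})+\sum_{\nu=1}^w\mathbf e_{r_\nu^S}\otimes(\mathbf e_{u_\nu}-\mathbf e_{u_{\nu-1}}).$$
After telescoping, the first sum is a simple alternating path from column $0$ to column $b$. The second is an internally disjoint path back. So $C(\lambda,S)$ is a cycle. We have
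$$C(\lambda,S)=C_0+\sum_{(i,j)\in\lambda}Q_{ij}+\sum_{\nu\in S}Z_\nu,$$
where $C_0=C(\emptyset,\emptyset)$ and
$$Q_{ij}=(\mathbf e_i-\mathbf e_{i-1})\otimes(\mathbf e_j-\mathbf e_{j-1}),\qquad Z_\nu=(\mathbf e_{r_\nu'}-\mathbf e_{r_\nu})\otimes(\mathbf e_{u_\nu}-\mathbf e_{u_{\nu-1}}).$$
The arrays $C_0,Q_{ij},Z_\nu$ are linearly independent: look first at the rows $r_\nu'$, then at the rows $r_\nu$. Their inner products with $\alpha$ are $0$, $1$ and $\omega_\nu$ respectively.

**Every $C=C(\lambda,S)$ with $\alpha\cdot C=0$ is exposed.** Let $i$ be a row of the first path, and suppose $\lambda_j=i$ exactly for $j'<j\le j''$. The function
$$\phi_i(j)=ij-\lambda_1-\dots-\lambda_j$$
has increments $i-\lambda_j$, so it is minimal exactly on $[j',j'']$. The only columns of the path in this interval are $j'$ and $j''$, the two neighbours of row $i$.

Give column $j$ the potential $-(\lambda_1+\dots+\lambda_j)$, and give row $i$ the potential $-\min\phi_i$. On the product of the rows and columns of the first path, $\alpha+\pi$ is then zero on the path and positive elsewhere.

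Extend $\pi$ along the second path so that $\alpha+\pi$ vanishes on its cells. The last cell is automatic because $\alpha\cdot C=0$. Every remaining cell in the product of the rows and columns of $C$ has cost $M$, and $\pi$ does not depend on $M$. So (E1) applies.

**The amplifier.** Take $x,p,q$ from Lemma 9. Define a linear functional $\xi$ by
$$\xi(C_0)=0,\quad\xi(Q_{ij})=x_{ij},\quad\xi(Z_1)=-x_p,\quad\xi(Z_2)=-x_q,\quad\xi(Z_\nu)=0\ \ (\nu\ge3).$$
Let $\mathcal N$ be the set of all $C(\lambda,S)$ on which both $\alpha$ and $\xi$ vanish. These cycles are exposed. So are $Z_1$ and $Z_2$, by (E2). Since $\xi(Z_1)\ne0$, we have $Z_1\notin\operatorname{span}\mathcal N$.

We show that $x_pZ_2-x_qZ_1\in\operatorname{span}\mathcal N$. Let $\eta$ be any linear functional vanishing on $\mathcal N$. Then $\eta(C_0)=0$.

Take $\lambda=\emptyset$, and take sets $S$ with weights $\{2^j,-2^j\}$ or $\{2^j,2^j,-2^{j+1}\}$. These cycles lie in $\mathcal N$, and they show that $\eta(Z_\nu)=\theta\omega_\nu$ for all $\nu\ge3$, with a single scalar $\theta$. Subtracting $\theta\alpha$ from $\eta$ does not change its values on $\mathcal N$, $Z_1$ or $Z_2$. So we may assume $\theta=0$.

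Every $\lambda$ has $|\lambda|\le4k^2$, so there is $S_\lambda\subseteq\{3,\dots,w\}$ of total weight $-|\lambda|$. If $x$ sums to zero on $\lambda$, then $C(\lambda,S_\lambda)\in\mathcal N$, and hence $\sum_{(i,j)\in\lambda}\eta(Q_{ij})=0$. By rigidity, $\eta(Q_{ij})=\theta'x_{ij}$ for a single scalar $\theta'$.

Now take $\lambda=T_{s-1}\cup\{p\}$, where $p\in\Delta_s$. Then $C(\lambda,S_\lambda\cup\{1\})\in\mathcal N$, so $\eta(Z_1)=-\theta'x_p$. Likewise $\eta(Z_2)=-\theta'x_q$. Thus $\eta(x_pZ_2-x_qZ_1)=0$, as required.

So $(\alpha,\mathcal N,Z_1,Z_2)$ is an amplifier with $\rho=x_q/x_p$. Since $ab=a_1a_2-O(k\log k)$ and $\min(a,b)\ge k/2$, Lemma 9 gives the stated strength. ∎

## 5. Proofs of Theorems 1, 2 and 4

**The bound $2^{clm}$.** If $m<756$, then $lm$ is bounded, and the indispensable $2\times2\times2$ move suffices. Otherwise apply Proposition 6 to Lemma 7, with
$$p_1=\max(1,\lfloor l/756\rfloor),\qquad p_2=\lfloor m/756\rfloor.$$
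Then $3p_1\le l$, $7p_2\le m$ and $p_1p_2=\Omega(lm)$. The number of slices required is $378(p_1+p_2)\le m\le n$. The two parts of Proposition 6 give the bound for $\mu$ and for $D_M$.

**The bound $(ct)^{lm/2}$.** By decreasing $c$, we may assume that $t$ is large. Put
$$k=\lfloor t/144\rfloor,\quad p_1=\lfloor l/k\rfloor,\quad p_2=\lfloor m/k\rfloor,\quad a_1=\lfloor l/p_1\rfloor,\quad a_2=\lfloor m/p_2\rfloor .$$
Then $a_1,a_2\in[k,2k]$, and
$$(1-1/k)\,l\le a_1p_1\le l,\qquad(1-1/k)\,m\le a_2p_2\le m.$$
The amplifier of Proposition 10 has strength $\sigma$ with
$$\sigma p_1p_2\ge\tfrac12(1-1/k)^2\,lm\log_2k-O(lm)=\tfrac12lm\log_2t-O(lm).$$
The number of slices required is $18a_1a_2(p_1+p_2)\le144km\le n$. Part 2 of Proposition 6 now proves Theorem 1. Taking $t=l$ and using part 1 proves Theorem 2. ∎

**Theorem 4.** Apply Proposition 6 to Lemma 7 with every $p_i=\lfloor\varepsilon n\rfloor$, where $\varepsilon=\varepsilon(d)>0$ is small. This gives an indispensable move of degree $2^{\Omega(n^d)}$ in $[n]^{d+1}$.

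Suppose $\Gamma$ has a minimal non-face with $d+1\ge3$ elements. Consider the tables in which all other variables are at level 1. The one-way margins force this condition on their whole fibres. These fibres are exactly the line-sum fibres of $[n]^{d+1}$, so the Markov degree is $2^{\Omega(n^d)}$.

If $\Gamma$ has no such non-face and is not decomposable, it has an induced cycle $1,\dots,r$ with $r\ge4$. Consider the tables in which the other variables are at level 1 and the variables $3,\dots,r$ are equal. Again the margins force these conditions. The fibres are those of $[n]^3$, so the Markov degree is $2^{\Omega(n^2)}$. This proves all the lower bounds.

If all faces have at most $d$ elements, the design matrix has $O(n^d)$ rows, polynomially many columns, and $O(1)$ ones per column. By Hadamard's inequality, (F1) and (F2), the Graver degree is $2^{O(n^d)}$. ∎

## 6. Proof of Theorem 3

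The linear relations among the $3m$ arrays in (1) are generated by $X_j+Y_j+W_j=0$. The cycles of $[3]\times[m]$ are exactly the arrays
$$\pm(X_i+Y_j+W_k),\qquad i,j,k\text{ not all equal}. \tag{2}$$

### The upper bound

**Lemma 11.** Let $M$ be an $N\times N$ zero-one matrix. Suppose its columns are split into three classes, and each row has at most one 1 in each class. Then $|\det M|\le(26/9)^{N/3}$.

*Proof.* We use induction on $N$, and assume $\det M\ne0$.

Suppose two rows share two ones. Their difference is $\pm\mathbf e_y$, or $\mathbf e_y-\mathbf e_{y'}$ with $y,y'$ in the same class. Replace one of the rows by this difference. In the second case, also add column $y$ to column $y'$. Expanding along that row gives a smaller matrix of the same kind with the same absolute determinant. So we may assume that no two rows share two ones.

Call the classes $\mathcal X,\mathcal Y,\mathcal Z$, and let $d_z$ be the number of ones in column $z$. Expand the determinant along the columns of $\mathcal Z$. Each term selects one of the $d_z$ rows of each $z\in\mathcal Z$. The remaining matrix has at most one 1 per row in each of $\mathcal X$ and $\mathcal Y$, so it is totally unimodular. It is singular if all rows of some $x\in\mathcal X$ have been selected.

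Make the selections uniformly and independently. Let $Q_x$ be the probability that all rows of $x$ are selected. The selection indicators of the rows form independent multinomial vectors, so they are negatively associated [JP]. For such variables, the expectation of a product of nonnegative decreasing functions of disjoint sets of variables is at most the product of the expectations. Distinct columns of $\mathcal X$ have disjoint sets of rows. Hence
$$|\det M|\le\prod_{z\in\mathcal Z}d_z\prod_{x\in\mathcal X}(1-Q_x). \tag{3}$$

If some row of $x$ has no 1 in $\mathcal Z$, then $Q_x=0$. Otherwise the rows $r$ of $x$ meet distinct columns $z(r)\in\mathcal Z$, and $Q_x=\prod_r1/d_{z(r)}$.

The function $\ln(1-e^{-u})$ is concave. Its tangent at $u=\ln27$ gives
$$\ln(1-e^{-u})\le-\kappa+\frac u{26},\qquad\kappa=\ln\frac{27}{26}+\frac{\ln27}{26}=0.1645\ldots$$
Give row $r$ the weight $\min(\kappa,\frac1{26}\ln d_{z(r)})$, or the weight $\kappa$ if it has no 1 in $\mathcal Z$. Then $\ln(1-Q_x)$ is at most $-\kappa$ plus the total weight of the rows of $x$. This is trivial if one of those weights is $\kappa$, and otherwise follows from the tangent bound.

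Put $h(d)=\ln d+d\min(\kappa,\frac1{26}\ln d)$. For all integers $d\ge1$,
$$h(d)\le h(3)+0.4(d-3).$$
Indeed, to three decimals $h(1),\dots,h(6)$ are $0,\ 0.746,\ 1.225,\ 1.600,\ 1.919,\ 2.205$. For $d\ge6$ the slope of $h$ is at most $\frac16+\kappa+\frac1{26}<0.4$.

Since $\kappa<0.4$, inequality (3) now gives
$$\ln|\det M|\le-\kappa|\mathcal X|+\sum_zh(d_z)+\kappa\Big(N-\sum_zd_z\Big)\le-\kappa|\mathcal X|+(h(3)-1.2)|\mathcal Z|+0.4N .$$
Sum this over the three cyclic rotations of the classes. We get $3\ln|\det M|\le(h(3)-\kappa)N=N\ln(26/9)$. ∎

Take a circuit of the cycle matrix $G$. It involves at most $2m-1$ cycles. By (2), represent each of them, up to sign, by the indicator vector in $\mathbb Z^{3m}$ of a triple $(i,j,k)$. Adjoin the $m$ triples $(j,j,j)$. These vectors have a unique relation up to scale, and it extends the circuit up to signs.

By (F1) and Lemma 11, every entry of the circuit is at most $(26/9)^m$ in absolute value. Since $G$ has at most $2m^3$ columns, (F2) and (F3) give $g(3,m)\le4m^4(26/9)^m$.

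### The lower bound

Let $V$ be a set of vertices with three colours. A nonempty subset is *rainbow* if its elements have distinct colours. We identify subsets with their indicator vectors.

**Lemma 12.** Suppose a family of rainbow sets has exactly one linear relation up to scale, written with coprime integers. Suppose the family contains $q$ disjoint triples, and some other member has a coefficient of absolute value at least $D$. Then $g(3,m)\ge D$ for all $m\ge|V|-2q+1$.

*Proof.* Add a rainbow triple $O$ of new vertices, and use them to complete every set to a triple. The set $S$ becomes $O+\sum_{v\in S}(v-o_v)$, where $o_v\in O$ has the colour of $v$. So, modulo $O$, the relations are unchanged.

Assign a separate column to $O$, to each of the $q$ disjoint triples, and to each remaining vertex. Send a vertex in column $j$ to $X_j$, $Y_j$ or $W_j$ according to its colour. The kernel of this linear map is spanned by $O$ and the $q$ triples.

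By (2), the other members of the family become cycles. Their only relation is the restriction of the given one. Its coefficients are still coprime, because the omitted coefficients are integer combinations of them. Now apply (F3). ∎

**Lemma 13.** Fix $r$, and let $N\to\infty$. Let $B$ be a nonsingular $r\times r$ integer matrix with entries of size $e^{O(N)}$. Append a zero row. By changing entries by at most $e^{o(N)}$, one can obtain an integer matrix $B'$ whose maximal minors are coprime and whose top minor has absolute value at least $|\det B|$.

*Proof.* Let $D_j$ be the current leading principal $j\times j$ minor, with $D_0=1$. For $j=1,\dots,r$ we change the entries $(j,j)$ and $(j+1,j)$ to achieve two things: $D_j\ne0$, and the top left $(j+1)\times j$ submatrix has rank $j$ modulo every prime.

The top minor is affine in each entry. We always move an entry in a direction in which the absolute value of this minor does not decrease.

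Since $D_{j-1}\ne0$, changing entry $(j,j)$ by at most 1 makes $D_j\ne0$. The rank condition then holds for all primes not dividing $D_j$. Let $p$ be one of the $\omega$ primes dividing $D_j$. The first $j-1$ columns are independent modulo $p$ on the first $j$ rows. So at most one residue modulo $p$ is forbidden for entry $(j+1,j)$.

By inclusion–exclusion, any $H$ consecutive integers contain at least $H\prod_{p\mid D_j}(1-1/p)-2^\omega$ allowed values. So $H=4^\omega+1$ suffices. Finally, $\omega!\le|D_j|\le e^{O(N)}$ gives $\omega=o(N)$. ∎

Fix a large $k\equiv2\pmod3$, and let $f=1+x+x^k$. Let $r$ be the number of roots of $f$ outside the unit circle. The product of their absolute values is the Mahler measure $\mathsf M(f)$.

Take vertices $v_0,\dots,v_{N+k-1}$, coloured by index modulo 3, and the rainbow triples
$$\{v_i,v_{i+1},v_{i+k}\}\qquad(0\le i<N).$$
They are linearly independent. Those with $3\mid i$ are disjoint, and there are at least $N/3$ of them.

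Modulo all the triples, $v_0,\dots,v_{k-1}$ form a basis. In this basis, $v_N,\dots,v_{N+k-1}$ are the rows of $T^N$, where $T$ is the companion matrix of $f$. The spectral radius of $\bigwedge^rT$ is $\mathsf M(f)$. So $T^N$ has an $r\times r$ submatrix $B$ with
$$|\det B|\ge2^{-k}\mathsf M(f)^N .$$
Add the singletons of the $k-r$ basis vertices that do not index columns of $B$. The quotient now has dimension $r$, and each row of $B$ is the class of a vertex.

We may add a new vertex $v$ together with a rainbow set $\{v,u\}$ or $\{v,u,u'\}$. This keeps the family independent and leaves the quotient unchanged, with $v=-u$ or $v=-u-u'$ there. At most three such steps produce either of $\pm u$ in any colour. So an addition or a subtraction costs $O(1)$ vertices.

Take $B'$ from Lemma 13. By repeated doubling, $o(N)$ steps create $r+1$ new vertices whose classes are the rows of $B'$. Add their singletons to the family.

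The family now has exactly one relation up to scale. The coefficients of the last $r+1$ singletons are proportional to the signed maximal minors of $B'$, which are coprime. So one coefficient has absolute value at least $|\det B|$.

Lemma 12 applies with $m=N/3+o(N)$. Hence
$$\liminf_{m\to\infty}g(3,m)^{1/m}\ge\mathsf M(1+x+x^k)^3 .$$
Boyd [Bo] proved that $\mathsf M(1+x+x^k)\to\mathsf M(1+x+y)$ as $k\to\infty$. Smyth [Sm] proved that
$$\ln\mathsf M(1+x+y)=\tfrac{3\sqrt3}{4\pi}L(2,\chi_{-3})=0.32306\ldots$$
This completes the proof of Theorem 3. ∎

## 7. A question of Hemmecke and Nairn

Let $A^{(N)}$ be the $N$-th Lawrence lifting of a matrix $A$. Its kernel consists of the $N$-tuples of vectors in $\ker A$ that sum to zero. Hemmecke and Nairn [HN] asked whether equality of the universal Gröbner basis and the Graver basis passes from $A$ to every $A^{(N)}$. It does not, even for totally unimodular $A$, where the equality for $A$ always holds.

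Consider the following $3\times3$ cycles from [HN], written row by row:
$$\begin{aligned}
C_1&=(-1,0,1;\ 0,1,-1;\ 1,-1,0), & C_2&=(0,1,-1;\ -1,0,1;\ 1,-1,0),\\
C_3&=(-1,0,1;\ 1,-1,0;\ 0,1,-1), & C_4&=(0,1,-1;\ 1,-1,0;\ -1,0,1),\\
C_5&=(1,-1,0;\ -1,1,0;\ 0,0,0).
\end{aligned}$$
The relation $C_1+C_2+2C_3+2C_4+3C_5=0$ is primitive. So $u_0=(C_1,C_2,2C_3,2C_4,3C_5)$ is a Graver element. Its entries at cell $(2,1)$ are $(0,-1,2,2,-3)$.

Let $A$ be the incidence matrix of $K_{3,3}$ with the edge $(2,1)$ doubled. Split these entries between the two copies as $(0,-1,1,1,-1)$ and $(0,0,1,1,-2)$. This gives $u\in\ker A^{(5)}$. The splitting is sign-compatible, so a proper nonzero kernel vector $v\sqsubseteq u$ would merge to one below $u_0$. Hence $u$ is a Graver element.

Let $z$ have entries $(0,0,1,-1,0)$ and $(0,0,-1,1,0)$ on the two copies, and zero elsewhere. Then $z\in\ker A^{(5)}$, and both $x^{z^+}$ and $x^{z^-}$ properly divide $x^{u^+}$. So for every term order, $x^{u^+}$ lies in the initial ideal and is not a minimal generator of it. Thus $u$ belongs to no reduced Gröbner basis.

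**What remains open.** The best constants in Theorems 1 and 2 are not determined here. Neither is the exact growth rate of $g(3,m)$; a natural candidate is $\vartheta$.

## References

- [ADP] F. Almendra-Hernández, J. A. De Loera, S. Petrović, *Markov bases: a 25 year update*, arXiv:2306.06270.
- [AV] N. Alon, V. H. Vũ, *Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs*, J. Combin. Theory Ser. A 79 (1997).
- [BO] Y. Berstein, S. Onn, *The Graver complexity of integer programming*, Ann. Comb. 13 (2009); arXiv:0709.1500.
- [Bo] D. W. Boyd, *Speculations concerning the range of Mahler's measure*, Canad. Math. Bull. 24 (1981).
- [DO] J. A. De Loera, S. Onn, *Markov bases of three-way tables are arbitrarily complicated*, J. Symbolic Comput. 41 (2006).
- [DS] P. Diaconis, B. Sturmfels, *Algebraic algorithms for sampling from conditional distributions*, Ann. Statist. 26 (1998).
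- [Do] A. Dobra, *Markov bases for decomposable graphical models*, Bernoulli 9 (2003).
- [FH] E. Finhold, R. Hemmecke, *Lower bounds on the Graver complexity of M-fold matrices*, arXiv:1311.3853.
- [Hå] J. Håstad, *On the size of weights for threshold gates*, SIAM J. Discrete Math. 7 (1994).
- [HN] R. Hemmecke, K. A. Nairn, *On the Gröbner complexity of matrices*, arXiv:0708.4392.
- [JP] K. Joag-Dev, F. Proschan, *Negative association of random variables with applications*, Ann. Statist. 11 (1983).
- [KOT] T. Koyama, M. Ogawa, A. Takemura, *Markov degree of configurations defined by fibers of a configuration*, J. Algebraic Statistics 6 (2015).
- [KT] T. Kudo, A. Takemura, *A lower bound for the Graver complexity of the incidence matrix of a complete bipartite graph*, arXiv:1102.4674.
- [SS] F. Santos, B. Sturmfels, *Higher Lawrence configurations*, J. Combin. Theory Ser. A 103 (2003).
- [Sm] C. J. Smyth, *On measures of polynomials in several variables*, Bull. Austral. Math. Soc. 23 (1981).
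- [St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, American Mathematical Society, 1996.
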